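\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\setlist[enumerate,1]{label=(\alph*),font=\upshape,leftmargin=*}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Generators and extra zeros in $\ell^p_A$]{Generators of invariant subspaces and extra zeros in $\ell^p_A$}
\author{Claude}
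\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of Beurling's theorem survives in $\ell^p_A$. When $p>2$, every shift-invariant subspace of finite index $d$ is generated by $d+1$ functions. When $1<p<2$, even the subspace of functions that vanish on a given sequence need not be finitely generated. For every $p\neq2$ we construct a sequence on which a nonzero element of $\ell^p_A$ vanishes, but such that every such element has infinitely many additional zeros. Thus the extra zeros first seen in $p$-inner functions and optimal polynomial approximants cannot be avoided by any other choice of function, and two is the optimal bound on the number of generators for subspaces of index one when $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, and let $\ell^p_A$ be the Banach space of analytic functions on the unit disk $\D$ whose Taylor coefficients are $p$-summable. This paper is about the closed subspaces of $\ell^p_A$ that are invariant under the shift $(Sf)(z)=zf(z)$. We write $[f_1,\dots,f_k]$ for the invariant subspace generated by $f_1,\dots,f_k$. The \emph{index} of an invariant subspace $\M$ is $\dim(\M/z\M)$, and at least that many functions are needed to generate $\M$. The basic examples of index one are the \emph{zero-based} subspaces. These are the nonzero subspaces of the form
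\[
\M_W=\{f\in\ell^p_A: f\text{ vanishes on }W\},
\]
where $W$ is a sequence in $\D$ and multiplicities are counted.

When $p=2$, Beurling \cite{Beu} showed that every nonzero invariant subspace has a single generator, which can be found by solving an extremal problem. In the Dirichlet and Bergman spaces, too, the index is exactly the number of generators required \cite{Ric,ARS}. In all three spaces, a subsequence of the zeros of a nonzero function is the exact zero sequence of another function; for the Bergman space this is due to Horowitz \cite{Hor}.

For $p\neq2$, two obstacles to such a theory are known. First, Abakumov and Borichev \cite{AB} found invariant subspaces of arbitrary index when $p>2$. (See \cite{ACP} for recent related work on unions of zero sets.) Second, the solution to the extremal problem, the $p$-inner function of \cite{CMR1,CMR}, can vanish at points that are not common zeros of the subspace. This was discovered by Cheng and Dragas \cite{CD}. Cheng, Ross and Seco \cite{CRS} identified these \emph{extra zeros} with zeros of optimal polynomial approximants, proved that they occur for every $p\neq2$, and determined where they can lie.

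Those results rule out one particular generator. They leave open whether another function, or some fixed number of functions, would do instead.

\begin{Definition}
Let $\nu_p$ be the least $k\in\N$ such that every invariant subspace of $\ell^p_A$ of index one is generated by $k$ functions. If there is no such $k$, set $\nu_p=\infty$.
\end{Definition}

Beurling's theorem gives $\nu_2=1$. We find all the other values.

\begin{Theorem}\label{MAIN}
We have $\nu_p=2$ for $2<p<\infty$, and $\nu_p=\infty$ for $1<p<2$. The values are the same if only zero-based subspaces are considered.
\end{Theorem}

This is an immediate consequence of three more precise results. By the extra zeros of a nonzero $f\in\M$ we mean the zeros of $f$ in $\D$ that remain after deleting the common zeros of $\M$, according to multiplicity. A single generator of $\M$ has no extra zeros. The first result is a Beurling-type theorem for $p>2$.

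\begin{Theorem}\label{thmA}
Let $2<p<\infty$, and let $\M\neq\{0\}$ be an invariant subspace of $\ell^p_A$ of finite index $d$.
\begin{enumerate}
\item $\M$ is generated by $d+1$ functions. In fact, the generating $(d+1)$-tuples form a dense $G_\delta$ subset of $\M^{d+1}$.
\item If $d=1$, then every $f$ in a residual subset of $\M$ satisfies
\[
\M=\overline{\bigcup_{n\geq0}\Big[\frac{f}{(z-a_1)\cdots(z-a_n)}\Big]},
\]
where $a_1,a_2,\dots$ is the (finite or infinite) list of extra zeros of $f$.
\end{enumerate}
\end{Theorem}

By (b), when $p>2$ a subspace of index one is generated by one function, provided that we may divide out its extra zeros. The second result says that this proviso is necessary.

\begin{Theorem}\label{thmB}
Let $1<p<\infty$ with $p\neq2$. There is a sequence $W$ in $\D\setminus\{0\}$ with $\M_W\neq\{0\}$ such that every nonzero $f\in\M_W$ has infinitely many extra zeros $a_j$. Moreover, $\sum_j(1-|a_j|)^\beta=\infty$ for every $0<\beta<1$.
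\end{Theorem}

Hence a subsequence of an exact zero sequence for $\ell^p_A$ need not be an exact zero sequence, and no system of canonical zero divisors can exist. Division by an inner factor was known to lead out of $\ell^p_A$ for $p=1$ and for some $p>1$ (see \cite{Shi}). Theorem \ref{thmB} says that it may be impossible to get back by multiplying by any zero-free function. For $p<2$ there is a further obstruction, which lives on the unit circle.

\begin{Theorem}\label{thmC}
For $1<p<2$, there is a zero-based subspace of $\ell^p_A$ that is not finitely generated.
\end{Theorem}

The closest earlier results that we know are those of Atzmon, who constructed closed ideals in group algebras that are not finitely generated \cite{At1}, and translation-invariant subspaces of $L^p$, $1<p<4/3$, that are not singly generated \cite{At2}.

The proofs are arranged as follows. In Section \ref{SecGen}, inner-outer factorization on a smaller disk expresses finitely many elements of $\M$ through $d$ functions, with a remainder in $z^n\M$. A random perturbation absorbs the remainder (Proposition \ref{local}), and Theorem \ref{thmA} follows from Baire's theorem. Section \ref{SecSmall} proves Theorem \ref{thmB} for $p<2$ by means of random power sums, a device used for $p=1$ by Gluskin, Meyer and Pajor \cite{GMP}. Section \ref{SecLarge} treats $p>2$. There we build finite sets for which avoiding extra zeros costs a fixed factor in growth, and then we let these factors accumulate. Section \ref{SecInf} proves Theorem \ref{thmC}. It combines Malliavin's method for disproving spectral synthesis \cite{Mal}, in Kahane's random form \cite{Kah}, with an interpolation argument of Stein--Tomas type \cite{Tom}.

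\section{Notation}

Let $\T$ be the unit circle, $m$ its normalized Lebesgue measure, and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(m)$. We regard elements of $\ell^p(\Z)$ as formal Laurent series. The symbol $\|f\|_s$ always denotes the $\ell^s$ norm of the coefficients of $f$. Thus $\|f\|_2$ is the $L^2(m)$ norm, and $\|fg\|_p\leq\|f\|_1\|g\|_p$. The conjugate exponent of $p$ is $p'$. For $1\leq s<t<\infty$ and $N\geq1$, H\"older's inequality gives
\begin{equation}\label{dilate}
\|f(e^{-1/N}z)\|_s\leq C_{s,t}\,N^{1/s-1/t}\|f\|_t .
\end{equation}

The letter $\xi$, with various subscripts, stands for independent standard complex Gaussian variables. If $Z$ is a polynomial of degree at most two in these variables and their conjugates, then \cite[Ch.~5]{Jan}
\begin{equation}\label{chaos}
\E|Z|^p\leq C_p(\E|Z|^2)^{p/2}.
\end{equation}
If $\zeta_1,\dots,\zeta_n$ are independent points of $\T$ with a common law $\mu$, and $q\geq2$, then the Marcinkiewicz--Zygmund inequality gives
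\begin{equation}\label{powersum}
\E\Big|\frac1n\sum_{i=1}^n\zeta_i^{\,j}-\int\zeta^j\,d\mu\Big|^q\leq C_q\,n^{-q/2},\qquad j\in\Z .
\end{equation}

If $f\in\ell^p_A$ vanishes at $a\in\D$, then $f/(z-a)\in\ell^p_A$. It follows that a zero-based subspace $\M_W$ has index one, and that its common zeros are exactly $W$. For any invariant subspace $\M$ and $a\in\D$, the operator $S-a$ is bounded below on $\M$. By the stability of the semi-Fredholm index, $\dim(\M/(z-a)\M)$ does not depend on $a$. This has a standard consequence.

\begin{Lemma}\label{division}
If $\M$ has index one and $a$ is an extra zero of $f\in\M$, then $f/(z-a)\in\M$.
\end{Lemma}

\begin{proof}
The elements of $\M$ that vanish at $a$ to more than the common order form a proper subspace of $\M$. It contains $(z-a)\M$, which has codimension one, so the two are equal.
\end{proof}

\section{Generators when $p>2$}\label{SecGen}

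In this section $p>2$, and $\M\neq\{0\}$ is an invariant subspace of finite index $d$. Elements of $\M^k$ are written as columns, and operators on $\M$ act on them entrywise.

\begin{Lemma}\label{leftinv}
For each $0<r<1$, the operator $S|_\M$ has a bounded left inverse of spectral radius less than $1/r$.
\end{Lemma}

\begin{proof}
Since $z\M$ is closed and of finite codimension, there is a bounded left inverse $L$. For $\lambda\in\D$ the operator $I-\lambda L=L(S-\lambda)$ is Fredholm, and it is invertible for $\lambda=0$. By the analytic Fredholm theorem, the spectrum of $L$ in $\{|\alpha|\geq1/r\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.

Let $\alpha$ be one of them, with eigenvector $v$. Then $v\notin z\M$, since otherwise $v=zLv=\alpha zv$ and $v=0$. Choose a bounded functional $\phi$ that vanishes on $z\M$ and has $\phi(v)=1$. The operator $L'=L-\alpha\phi(\cdot)v$ is again a left inverse. It satisfies $L'v=0$, and it induces the same operator as $L$ on $\M/\C v$. So the total multiplicity of the eigenvalues in $\{|\alpha|\geq1/r\}$ has dropped by one. Repeat until none are left.
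\end{proof}

Let $\mathbb{A}_n=\{e^{-1/n}\leq|z|\leq e^{1/n}\}$. The point of the next lemma is that its bounds do not depend on $n$.

\begin{Lemma}\label{factor}
Let $h\in\M^k$ and $n\in\N$. There are a $k\times d$ polynomial matrix $A$ and a $d\times k$ matrix function $B$, analytic near $\mathbb{A}_n$, such that $\|A(z)\|\leq3e^6$ and $\|B(z)\|\leq1$ on $\mathbb{A}_n$, and
\[
Bh\in\M^d,\qquad h-ABh\in z^n\M^k .
\]
Here $Bh$ is the product of Laurent series in $\ell^p(\Z)$.
\end{Lemma}

\begin{proof}
Put $r=e^{-2/n}$, and take $L$ from Lemma \ref{leftinv}. The projection $I-SL$ has rank $d$. Let $v\in\M^d$ list a basis of its range. For $f\in\M$, define row vectors $\gamma_i(f)\in\C^d$ by $(I-SL)L^if=\gamma_i(f)v$. By telescoping,
\begin{equation}\label{taylor}
f=\sum_{i=0}^{j-1}z^i\gamma_i(f)v+z^jL^jf,\qquad j\geq0 .
\end{equation}
There is an $r_1\in(r,1)$ with $\|L^i\|=O(r_1^{-i})$. Hence $\Gamma f(\lambda)=\sum_i\gamma_i(f)\lambda^i$ is analytic for $|\lambda|<r_1$. Also $\Gamma(zf)=\lambda\Gamma f$ and $\gamma_i(Lf)=\gamma_{i+1}(f)$.

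Consider the $k\times d$ matrix function $H=\Gamma h=\sum_iH_i\lambda^i$, and take its inner-outer factorization on the disk $r\D$ \cite[Ch.~V]{SF}. Adding zero columns and rows to the factors if necessary, we get bounded analytic matrix functions $U=\sum_jU_j\lambda^j$ and $K$ on $r\D$, of sizes $k\times d$ and $d\times d$, such that
\[
\|U\|\leq1,\qquad H=UK,\qquad U^*H=K\ \text{ a.e.\ on }r\T .
\]
In particular $\|U_j\|\leq r^{-j}$. With the convention $H_l=0$ and $K_l=0$ for $l<0$, the last identity says that
\begin{equation}\label{coeffs}
\sum_{j\geq0}r^{2j}U_j^*H_{j+l}=K_l,\qquad l\in\Z .
\end{equation}
Now define
\[
B(z)=U(r^2/\bar z)^*=\sum_{j\geq0}r^{2j}U_j^*z^{-j}\quad(|z|>r),\qquad
g=\sum_{j\geq0}r^{2j}U_j^*L^jh .
\]
The second series converges in $\M^d$. By \eqref{taylor} and \eqref{coeffs},
\[
Bh-g=\sum_{l<0}z^l\Big(\sum_{j\geq0}r^{2j}U_j^*H_{j+l}\Big)v=0 .
\]
The rearrangement is justified because $\sum_jr^j\sum_{i<j}r_1^{-i}<\infty$. Thus $Bh=g\in\M^d$. The cases $l\geq0$ of \eqref{coeffs} give $\Gamma g=K$.

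Finally, let $A=\sum_{j<2n}\min(1,2-j/n)U_jz^j$, a de la Vall\'ee Poussin mean of $U$. Its norm is at most $3$ on $r\T$, and hence at most $3(|z|/r)^{2n}\leq3e^6$ on $\mathbb{A}_n$. The function $\Gamma(h-Ag)=(U-A)K$ vanishes to order at least $n$ at the origin. So $h-Ag\in z^n\M^k$, by \eqref{taylor}.
\end{proof}

The entries of $A$ and $B$ may have very large norms as multipliers of $\ell^p(\Z)$. They behave well, however, for a weaker norm. Given $a\in\ell^p(\Z)$, let $a^{(l)}$ be its part with indices in $[ln,(l+1)n)$, and set
\[
\|a\|_{p,n}=n^{1/p-1/2}\Big(\sum_{l\in\Z}\|a^{(l)}\|_2^p\Big)^{1/p}.
\]

\begin{Lemma}\label{amalgam}
Let $a\in\ell^p(\Z)$.
\begin{enumerate}
\item $\|a\|_{p,n}\to0$ as $n\to\infty$.
\item If $\phi$ is analytic near $\mathbb{A}_n$ and $|\phi|\leq1$ on $\mathbb{A}_n$, then $\|\phi a\|_{p,n}\leq C\|a\|_{p,n}$, with $C$ absolute.
\item Let $Z=\sum_{|j|\leq n}Z_jz^j$, where the $Z_j$ are pairwise orthogonal random variables of the kind in \eqref{chaos}, and $\E|Z_j|^2\leq1/n$. Then $\E\|Za\|_p^p\leq C_p\|a\|_{p,n}^p$.
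\end{enumerate}
\end{Lemma}

\begin{proof}
Since $p>2$, (a) holds for finitely supported $a$. The general case follows because $\|a\|_{p,n}\leq\|a\|_p$, by H\"older's inequality.

For (b), Parseval's identity on the two boundary circles of $\mathbb{A}_n$ gives $\|(\phi a^{(l)})^{(l')}\|_2\leq e^{1-|l-l'|}\|a^{(l)}\|_2$. Now apply Young's inequality.

For (c), orthogonality and \eqref{chaos} give
\[
\E\|Za\|_p^p\leq C_p\sum_{t\in\Z}\Big(\frac1n\sum_{|j|\leq n}|a_{t-j}|^2\Big)^{p/2}.
\]
For the $n$ values of $t$ in the $l$th block, the inner sum involves only $a^{(l-1)}$, $a^{(l)}$ and $a^{(l+1)}$. The claim follows.
\end{proof}

\begin{Proposition}\label{local}
Let $h\in\M^k$ and $\epsilon>0$. There are $f\in\M^d$ and a $k\times d$ polynomial matrix $P$ such that every entry of $Pf-h$ has norm less than $\epsilon$.
\end{Proposition}

\begin{proof}
Take $A$ and $B$ from Lemma \ref{factor}, and put $g=Bh$ and $w=h-Ag$. Let $X$ be the column of $k$ random polynomials
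\[
X_i=n^{-1/2}\sum_{s=1}^n\xi_{i,s}z^s,
\]
and let $X^*$ be the row with entries $n^{-1/2}\sum_s\overline{\xi_{i,s}}\,z^{-s}$. Since $w\in z^n\M^k$, we have $X^*w\in\M$. With $\mathbf{e}$ the first coordinate vector of $\C^d$, define
\[
f=g+(X^*w)\mathbf{e}\in\M^d,\qquad P=A+X\mathbf{e}^T .
\]
Then
\begin{equation}\label{error}
Pf-h=Xg_1+A\mathbf{e}\,(X^*w)+(XX^*-I)w .
\end{equation}
The variables $\xi_\alpha\overline{\xi_\beta}-\delta_{\alpha\beta}$, indexed by ordered pairs $(\alpha,\beta)$, are orthonormal. Therefore every entry of $XX^*-I$ satisfies the hypothesis of Lemma \ref{amalgam}(c), as do the entries of $X$ and $X^*$. So each entry of \eqref{error} is a sum of $2k+1$ terms $Za$, where $Z$ is as in Lemma \ref{amalgam}(c) and $a$ is one of the nonrandom functions $g_1$, $A_{i1}w_j$, $w_j$. By Lemma \ref{amalgam}(b),
\[
\|a\|_{p,n}\leq C_{k,d}\sum_{i=1}^k\|h_i\|_{p,n},
\]
which tends to zero as $n\to\infty$. Thus the entries of \eqref{error} tend to zero in mean, and some realization works when $n$ is large.
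\end{proof}

The rest is a category argument, of a kind familiar from the theory of multicyclic operators \cite{Her}.

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) For $y\in\M$ and $\epsilon>0$, the set of $x\in\M^{d+1}$ with $\dist(y,[x])<\epsilon$ is open. By separability and Baire's theorem, it suffices to show that this set is dense.

Given $x$, apply Proposition \ref{local} to the column $(x,y)$. We obtain $f\in\M^d$ and polynomial matrices $P_1,P_2$ with $P_1f$ as close to $x$ as we like, and $\|P_2f-y\|_p<\epsilon$. The $(d+1)\times d$ matrices of rank less than $d$ form a variety of complex codimension two. Hence, after adding an arbitrarily small constant matrix to $P_1$, we may assume that $P_1(\lambda)$ has rank $d$ for every $\lambda\in\C$. The $d\times d$ minors of $P_1$ then have no common root. By B\'ezout's identity and Cramer's rule, $P_1$ has a polynomial left inverse. Therefore $[P_1f]=[f]$, and this subspace contains $P_2f$.

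(b) For nonzero $x\in\M$, let $\mathscr{N}(x)$ be the subspace on the right side of the formula in (b), formed with $x$ in place of $f$. By Lemma \ref{division}, $\mathscr{N}(x)\subseteq\M$. It suffices to show that $\{x:\dist(y,\mathscr{N}(x))<\epsilon\}$ has dense interior.

Given $x\neq0$, take $f\in\M$ and polynomials $P_1,P_2$ such that $P_1f\neq0$ is close to $x$ and $\|P_2f-y\|_p<\epsilon$. We may assume that no root of $P_1$ lies on $\T$ or is a common zero of $\M$. Write $P_1=QR$, where $Q$ is monic with roots in $\D$ and $R$ has no roots in $\overline{\D}$. Suppose that $x_j\to P_1f$ in $\M$. By Hurwitz's theorem there are, for large $j$, monic polynomials $Q_j\to Q$ whose roots are among the extra zeros of $x_j$. Since $1/Q_j\to1/Q$ in $\ell^1(\Z)$, the functions $x_j/Q_j\in\mathscr{N}(x_j)$ tend to $Rf$. As $P_2f\in[f]=[Rf]$, we get $\dist(P_2f,\mathscr{N}(x_j))\to0$. So $P_1f$ is an interior point.
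\end{proof}

\section{Extra zeros when $1<p<2$}\label{SecSmall}

When $p<2$, vanishing on a small part of a regular polygon forces a function to be small at most of its vertices.

\begin{Lemma}\label{polygon}
Let $1<p<2$ and $n,N\in\N$. There is a set $\Lambda$ of at most $n$ of the $N$th roots of unity such that, if $0<r<1$ and $f\in\ell^p_A$ vanishes on $r\Lambda$, then
\[
\Big(\frac1N\sum_{\zeta^N=1}|f(r\zeta)|^2\Big)^{1/2}\leq C_p\big(N^{1/p'}n^{-1/2}\big)^{1-p/2}\frac{\|f\|_p}{1-r^N}.
\]
\end{Lemma}

\begin{proof}
By \eqref{powersum}, there are $N$th roots of unity $\zeta_1,\dots,\zeta_n$ whose power sums $s_j=\frac1n\sum_i\zeta_i^{\,j}$ satisfy
\[
\Big(\sum_{j=1}^{N-1}|s_j|^{p'}\Big)^{1/p'}\leq\delta:=C_pN^{1/p'}n^{-1/2}.
\]
Let $\Lambda=\{\zeta_1,\dots,\zeta_n\}$. Grouping the Taylor coefficients modulo $N$, we can write $f(r\zeta)=\sum_{j=0}^{N-1}c_j\zeta^j$ for $\zeta^N=1$, with $\|c\|_p\leq\|f\|_p/(1-r^N)$. For each $l$,
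\[
0=\frac1n\sum_if(r\zeta_i)\zeta_i^{-l}=c_l+\sum_{j\neq l}c_js_{j-l}.
\]
Thus $\|c\|_\infty\leq\delta\|c\|_p$, and so $\|c\|_2\leq\delta^{1-p/2}\|c\|_p$. Now apply Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $1<p<2$]
Let $\rho_k=1-2^{-k}$ and
\[
\phi_k(z)=1-\frac{z+z^2+\dots+z^{2^k}}{\rho_k+\rho_k^2+\dots+\rho_k^{2^k}} .
\]
Then $\phi_k(\rho_k)=0$ and $\|\phi_k-1\|_p\leq4\cdot2^{-k/p'}$. Choose integers $N_k\geq\exp(4^k)$ such that $N_k$ exceeds the degree of $F_{k-1}=\prod_{j<k}\phi_j(z^{N_j})$. Then
\[
\|F_k-F_{k-1}\|_p=\|F_{k-1}\|_p\|\phi_k-1\|_p ,
\]
so $F_k$ converges in $\ell^p_A$ to a function $F$ with $F(0)=1$.

Take $\Lambda_k$ from Lemma \ref{polygon} with $N=N_k$ and $n=\lceil N_k^{2/p'+2/k}\rceil$. Put $r_k=\rho_k^{1/N_k}$ and $W=\bigcup_kr_k\Lambda_k$. Then $F\in\M_W$. Since $2^{-k}\leq N_k(1-r_k)\leq2^{1-k}$, we also have
\begin{equation}\label{thin}
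\sum_{w\in W}(1-|w|)^\beta<\infty\qquad\text{for }\beta>2/p' .
\end{equation}

Let $f\in\M_W$ be nonzero. Since $f\in H^2$, its zeros $a$ satisfy the Blaschke condition. If the pseudohyperbolic distance $\varrho(z,a)$ is at least $1/2$, then
\[
-\log\varrho(z,a)\leq2(1-\varrho(z,a)^2)\leq2(1-|a|^2)\operatorname{Re}\frac{1+\bar az}{1-\bar az}.
\]
Together with the canonical factorization in $H^2$, this gives a positive harmonic function $u$ such that $-\log|f(z)|\leq u(z)$ whenever the disk $D(z)=\{a:\varrho(z,a)<1/2\}$ contains no zero of $f$.

The average of $u(\zeta z)$ over the $N_k$th roots of unity $\zeta$ is a positive harmonic function of $z^{N_k}$. By Harnack's inequality, its value at $z=r_k$ is at most $2^{k+1}u(0)$. By Lemma \ref{polygon} and Chebyshev's inequality, at least half of these roots satisfy both
\[
u(r_k\zeta)\leq2^{k+3}u(0)\quad\text{and}\quad|f(r_k\zeta)|\leq C_p2^kN_k^{-(1-p/2)/k}\|f\|_p .
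\]
Since $\log N_k\geq4^k$, for large $k$ each of the corresponding disks $D(r_k\zeta)$ must contain a zero $a$ of $f$. These disks are disjoint for large $k$, and $1-|a|\geq(1-r_k)/3$. Therefore, for $0<\beta<1$,
\[
\sum_{f(a)=0}(1-|a|)^\beta\geq\frac{N_k}2\Big(\frac{2^{-k}}{3N_k}\Big)^\beta\longrightarrow\infty .
\]
By \eqref{thin}, the extra zeros alone give a divergent sum when $2/p'<\beta<1$, and hence for all $0<\beta<1$.
\end{proof}

\section{Extra zeros when $p>2$}\label{SecLarge}

In this section $p>2$, and $\Pi_Jf$ denotes the Taylor polynomial of $f$ of order $J$. The sequence $W$ will be made of finite pieces of two kinds.

\subsection{The cost of avoiding extra zeros}

The first kind is modeled on the function
\begin{equation}\label{psi}
\psi(\zeta)=1-\frac{3\zeta^2}{1-\zeta/2}=13+6\zeta-\frac{12}{1-\zeta/2}.
\end{equation}
It minimizes the $H^2$ norm subject to $\psi(0)=1$, $\psi'(0)=0$ and $\psi(1/2)=0$. We have $\|\psi\|_2^2=13$, and $\psi$ has one more zero, at $-2/3$. In the next lemma, a bound on the $\ell^p_A$ norm is used to enforce the side condition $\psi'(0)=0$.

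\begin{Lemma}\label{penalty}
There is an absolute constant $\kappa>1$ with the following property. Let $Q\in\ell^1_A\setminus\{0\}$, $J\in\N$, $0<s<1$ and $\epsilon>0$. Then there exist $J'>J$, $s'\in(s,1)$, a finite sequence $V$ in $\{s<|z|<s'\}$, and a nonzero $\Phi\in\ell^1_A$ vanishing on $V$, such that $\|Q\Phi-Q\|_p\leq\epsilon$ and
\begin{equation}\label{gain}
\frac{\|\Pi_{J'}f\|_2}{\|Q\Phi\|_2}\geq\kappa\,\frac{\|\Pi_Jf\|_2}{\|Q\|_2}
\end{equation}
for every $f\in\M_V$ satisfying
\begin{equation}\label{admissible}
f(0)=1,\qquad\|f\|_p\leq J,\qquad\sum_a(1-|a|)^{1-1/J}\leq J .
\end{equation}
The sum is over the zeros of $f$ in $\{s<|z|<s'\}$ that remain after deleting $V$.
\end{Lemma}

\begin{proof}
We will choose an absolute $\kappa\in(1,2]$, then $\rho\in(0,1/3]$ depending only on $J$, and finally a large integer $N$. All limits below are as $N\to\infty$.

\emph{The construction.} Let $b(z)=(2z+1)/(2+z)$, an automorphism of $\D$ with $1/3\leq|b'|\leq3$, and put $X=b^N$. Expand $(z^4/b)^N$ in a Laurent series on $|z|>1/2$, and let $Y$ be the polynomial formed by the terms of nonnegative degree. On the circle $|z|=9/10$ we have $|b|\geq8/11>|z|^4$. Cauchy's estimates on that circle show that
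\begin{equation}\label{XY}
Y-z^{4N}\overline{X}\to0\quad\text{uniformly on }\T,
\end{equation}
and that each fixed coefficient of $Y$ tends to zero. So both $X$ and $Y$ tend to zero locally uniformly in $\D$.

Let $V_N$ be the sequence of zeros of $(Y-\rho)(X-1/2)$ in $\D$, and put
\[
\Phi_N=(1-Y/\rho)\,\psi(X).
\]
This function is analytic near $\overline{\D}$ and vanishes on $V_N$. Write $\psi=\sum_j\psi_j\zeta^j$. Since $\psi_1=0$, \eqref{XY} gives, uniformly on $\T$,
\[
\Phi_N-1=\sum_{j\geq2}\psi_jb^{jN}-\rho^{-1}z^{4N}\sum_{j\neq1}\psi_jb^{(j-1)N}+o(1).
\]
Only nonzero powers of $b$ occur here. The second derivative of $\arg b(e^{i\theta})$ has just two zeros in a period. So, by van der Corput's lemma, the Fourier coefficients of $b^l$ tend to zero uniformly as $|l|\to\infty$. Hence the coefficients of $\Phi_N-1$ tend to zero uniformly. Their $\ell^2$ norm is bounded and $p>2$, so $\|\Phi_N-1\|_p\to0$. Similarly, $|\psi(X)|^2\to13$ weak-$*$ in $L^\infty(m)$.

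Choose $r_N\in(1-1/N,1)$ so close to $1$ that $\Phi(z)=\Phi_N(z/r_N)$ satisfies $\|\Phi-\Phi_N\|_1\leq1/N$. Put $V=r_NV_N$ and $s'=r_N$. Choose $J'>J$ with $J^2\sum_{j>J'}r_N^{2j}\leq N^{-2}$. For large $N$, all the assertions other than \eqref{gain} hold, and
\begin{equation}\label{upper}
\limsup\|Q\Phi\|_2\leq\sqrt{13}\,(1+1/\rho)\|Q\|_2 .
\end{equation}

\emph{A function that violates \eqref{gain} is nearly extremal.} Suppose that, for infinitely many $N$, some $f_N\in\M_V$ satisfies \eqref{admissible} but not \eqref{gain}. Passing to a subsequence, we may assume that $\Pi_Jf_N$ tends to a polynomial $P$. Note that $\|P\|_2\geq1$. Set
\[
F(z)=f_N(r_Nz),\qquad G=\frac{F}{1-Y/\rho},\qquad H=G-P\,\psi(X).
\]
Both $G$ and $G/(X-1/2)$ belong to $H^2$. Since $\|F\|_2\leq\|\Pi_{J'}f_N\|_2+1/N$, \eqref{XY} and \eqref{upper} yield
\begin{equation}\label{Gbound}
\limsup\|G\|_2\leq\kappa\sqrt{13}\,\frac{1+\rho}{1-\rho}\|P\|_2\leq15\|P\|_2 .
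\end{equation}

We estimate three inner products. First, $G-F\to0$ locally uniformly, so $\langle G,P\rangle\to\|P\|_2^2$. Second, since $|X|=1$ on $\T$,
\[
\Big\langle G,\frac{P}{1-X/2}\Big\rangle=\Big\langle\frac{XG}{X-1/2},P\Big\rangle\longrightarrow0,
\]
because the analytic function $XG/(X-1/2)$ tends to zero locally uniformly. Third, $YG=\rho(G-F)$, so \eqref{XY} gives
\[
\langle G,XP\rangle=\rho\,\langle G-F,z^{4N}P\rangle+o(1).
\]
All coefficients of $F$ have modulus at most $J$. Thus
\[
\limsup|\langle G,XP\rangle|\leq\rho\,C_J\|P\|_2^2,\qquad C_J=15+J\sqrt{J+1}.
\]
Now expand $\|H\|_2^2$, using the second formula in \eqref{psi}, the bound \eqref{Gbound}, and $\|P\psi(X)\|_2^2\to13\|P\|_2^2$. The result is
\begin{equation}\label{Hupper}
\limsup\|H\|_2^2\leq\Big(13\kappa^2\Big(\frac{1+\rho}{1-\rho}\Big)^2-13+12\rho\,C_J\Big)\|P\|_2^2 .
\end{equation}

\emph{A function with few extra zeros is not nearly extremal.} Let $\Delta$ be the disk $|\zeta+2/3|<1/6$, and let $c_1=\min_{\partial\Delta}|\psi|>0$. The set $X^{-1}(\Delta)$ has $N$ components $D_a$, one around each solution $a$ of $X(a)=-2/3$, and $X$ maps each of them conformally onto $\Delta$. The sets $b(D_a)$ are the $N$ branches of $\Delta^{1/N}$, and $b$ is bi-Lipschitz. Hence the diameter of $D_a$ and its distance to $\T$ are comparable to $1/N$, and distinct components are at distance at least $c/N$. All these constants are absolute.

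A zero of $G$ in $D_a$ produces one of the zeros of $f_N$ counted in \eqref{admissible}. So only $O(N^{1-1/J})$ of the components contain a zero of $G$. For each of the others, compare $G$ with $P(a)\psi(X)$, which vanishes at $a$. Rouch\'e's theorem gives a point $z_a\in\partial D_a$ with
\[
c_1|P(a)|\leq|G(z_a)-P(a)\psi(X(z_a))|\leq|H(z_a)|+O(1/N).
\]
Apply the mean value inequality on disjoint disks about the points $z_a$, of radius a small multiple of $1/N$. This gives
\[
\sum_a|H(z_a)|^2\leq CN^2\int_{1-C/N<|z|<1}|H|^2\,dx\,dy\leq C'N\|H\|_2^2 .
\]
On the other hand, even with $o(N)$ terms left out,
\[
\frac1N\sum_a|P(a)|^2\longrightarrow\int_\T|P|^2|b'|\,dm\geq\frac13\|P\|_2^2 .
\]
Thus $\liminf\|H\|_2^2\geq c_0\|P\|_2^2$ for an absolute $c_0>0$. This contradicts \eqref{Hupper} if $13(\kappa^2-1)<c_0$ and $\rho$ is small enough in terms of $J$. With these choices, \eqref{gain} holds for all large $N$.
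\end{proof}

\subsection{Making the cost visible in $\ell^p_A$}

The pieces of the second kind push the growth up to the largest rate that \eqref{dilate} allows.

\begin{Lemma}\label{barrier}
There is a constant $c_p>0$ with the following property. Given $Q,J,s,\epsilon$ as in Lemma \ref{penalty}, there exist $s'\in(s,1)$, a finite sequence $V$ in $\{s<|z|<s'\}$, and a nonzero polynomial $\Phi$ vanishing on $V$, such that $\|Q\Phi-Q\|_p\leq\epsilon$ and
\[
\|f\|_p\geq c_p\,\epsilon\,\frac{\|\Pi_Jf\|_2}{\|Q\|_2}\qquad\text{for all }f\in\M_V .
\]
\end{Lemma}

\begin{proof}
Let $\Phi=1+\sigma\sum_{j=1}^N\xi_jz^j$, and write $Q=\sum_lq_lz^l$. By \eqref{chaos},
\[
\E\|Q\Phi-Q\|_p^p\leq C_p\sigma^p\sum_l\Big(\sum_{j=1}^N|q_{l-j}|^2\Big)^{p/2}\leq C_p\sigma^pN\|Q\|_2^p .
\]
Put $\sigma=\epsilon(2C_pN)^{-1/p}/\|Q\|_2$. Then $\|Q\Phi-Q\|_p\leq\epsilon$ with probability at least $1/2$. As $N\to\infty$ we have $\sigma\to0$ and $\sigma\sqrt N\to\infty$. In particular, $\Phi\to1$ locally uniformly in probability. Put $s'=e^{-1/N}$, and let $V$ be the zeros of $\Phi$ in $s'\D$. With probability tending to one, they all lie in $\{|z|>s\}$.

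Consider $\Psi(z)=\Phi(s'z)/(\sigma\sqrt N)$. At two distinct points of $\T$, its values converge in law to independent centered complex Gaussians of variance $(1-e^{-2})/2$. The fourth moments of $\log|\Psi(\zeta)|$, $\zeta\in\T$, are uniformly bounded. Hence $\E\log|\Psi(\zeta)|$ tends to an absolute constant $\alpha$, and the covariances of $\log|\Psi|$ at distinct points tend boundedly to zero. By dominated convergence, each Fourier coefficient of $\log|\Psi|-\alpha$ tends to zero in mean square.

Write $\Psi=BK$, where $B$ is a finite Blaschke product and $K$ is outer with $K(0)>0$. We have shown that $K\to e^\alpha$ coefficientwise in probability. If $f\in\M_V$, then
\[
\frac{f(s'z)}{B(z)}=\sigma\sqrt N\,f(s'z)\,\frac{K(z)}{\Phi(s'z)}
\]
belongs to $H^2$. Looking at its first $J+1$ coefficients, we find that, with probability tending to one,
\[
\|f(s'z)\|_2\geq\tfrac12e^\alpha\sigma\sqrt N\,\|\Pi_Jf\|_2\qquad\text{for all }f\in\M_V .
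\]
By \eqref{dilate}, the left side is at most $CN^{1/2-1/p}\|f\|_p$. Substituting the value of $\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} for $p>2$]
Start with $Q=1$, $J=1$ and $s=1/2$, and proceed in rounds $k=1,2,\dots$. At the start of round $k$, choose $n_k\in\N$ with $\kappa^{n_k}\geq4^k\|Q\|_2$. Apply Lemma \ref{penalty} $n_k$ times with $\epsilon=2^{-k-2}/n_k$, and then Lemma \ref{barrier} once with $\epsilon=2^{-k-2}$. After each application replace $Q$ by $Q\Phi$ and $s$ by $s'$. After each use of Lemma \ref{penalty}, also replace $J$ by $J'$.

The sequences $V$ lie in disjoint annuli. Let $W$ be their union. The functions $Q$ converge in $\ell^p_A$ to an element of $\M_W$ within distance $1/2$ of the constant $1$. So $\M_W\neq\{0\}$.

Suppose that the extra zeros of some nonzero $f\in\M_W$ satisfy $\sum(1-|a_j|)^\beta<\infty$, with $\beta<1$. Dividing by a monomial, we may assume that $f(0)=1$. Since $J\to\infty$, condition \eqref{admissible} holds throughout round $k$ once $k$ is large. At the start of that round the ratio $\|\Pi_Jf\|_2/\|Q\|_2$ is at least $1/\|Q\|_2$. By \eqref{gain}, it is at least $4^k$ when Lemma \ref{barrier} is applied. Thus $\|f\|_p\geq c_p2^{k-2}$ for all large $k$, which is impossible.
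\end{proof}

In particular, extra zeros are not an effect of the particular norm on $\ell^p_A$.

\begin{Corollary}
Let $1<p<\infty$ with $p\neq2$, and give $\ell^p_A$ any equivalent norm. Let $W_n$ consist of the first $n$ terms of the sequence in Theorem \ref{thmB}. If $f_n$ minimizes the norm in $\{f\in\M_{W_n}:f(0)=1\}$, even up to a fixed factor, then the number of extra zeros of $f_n$ tends to infinity.
\end{Corollary}

\begin{proof}
The norms of the $f_n$ are bounded, because $\M_W$ contains a function with value $1$ at the origin. So every subsequence has a further subsequence that converges locally uniformly to a nonzero element of $\M_W$. Apply Theorem \ref{thmB} and Hurwitz's theorem.
\end{proof}

\section{Subspaces that are not finitely generated}\label{SecInf}

In this section $1<p<2$. We first construct subsets of $\T$ that behave, for functions in $\ell^p(\Z)$, like submanifolds of complex codimension $d$. Such functions have a trace $\tau f$ on the set, and when the trace is zero they have a normal derivative $Df$ with $d$ components. Let $\mathbf{e}_1,\dots,\mathbf{e}_d$ be the standard basis of $\C^d$.

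\begin{Lemma}\label{trace}
Let $d\in\N$ and $\epsilon>0$, and let $I\subseteq\T$ be an open arc. There are $F_1,\dots,F_d\in\ell^1_A$ and a probability measure $\mu$ on $\T$ such that:
\begin{enumerate}
\item $\|F_1-1\|_p<\epsilon$, $\mu(I)>0$, and each $F_i$ vanishes on the support of $\mu$;
\item restriction of trigonometric polynomials extends to a bounded operator $\tau:\ell^p(\Z)\to L^2(\mu)$;
\item there is a bounded operator $D:\ker\tau\to L^2(\mu;\C^d)$ with $D(zf)=zDf$, and with $D(F_ig)=(\tau g)\mathbf{e}_i$ for all $g\in\ell^p(\Z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $F\in(\ell^1_A)^d$ and $y\in\C^d$, let $\eta(y)$ be the largest modulus of a Fourier coefficient of $\phi_y=\exp(i\operatorname{Re}\sum_j\overline{y_j}F_j)$. We want
\begin{equation}\label{decay}
\int_{\C^d}(1+|y|)^2\,\eta(y)^{2/p-1}\,dy<\infty .
\end{equation}
Begin with the random series $F_j=\sum_{k\geq1}k^{-2}\xi_{j,k}z^{4^k}$. The identity
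\[
\|\phi_y\|_4^4=\iiint\phi_y(\zeta)\overline{\phi_y(\zeta\alpha)}\,\overline{\phi_y(\zeta\beta)}\phi_y(\zeta\alpha\beta)\,dm(\zeta)\,dm(\alpha)\,dm(\beta)
\]
gives
\[
\E\,\eta(y)^4\leq\iint\exp\Big(-\frac{|y|^2}4\sum_kk^{-4}|1-\alpha^{4^k}|^2|1-\beta^{4^k}|^2\Big)\,dm(\alpha)\,dm(\beta).
\]
Up to a null set, the condition $|1-\alpha^{4^k}|^2\geq2$ says that the $(k+1)$st digit of $(\arg\alpha)/2\pi$ in base four is $1$ or $2$. These events are independent and have measure $1/2$. Consequently
\[
\E\,\eta(y)^4\leq\prod_k\Big(\frac34+\frac14e^{-|y|^2/k^4}\Big)\leq Ce^{-c\sqrt{|y|}},
\]
and \eqref{decay} holds almost surely.

Assume \eqref{decay}. Multiplication by $\phi_y$ has norm $1$ on $\ell^2(\Z)$ and norm $\eta(y)$ from $\ell^1(\Z)$ to $\ell^\infty(\Z)$. By the Riesz--Thorin theorem,
\[
\Big|\int\phi_yf\bar g\,dm\Big|\leq\eta(y)^{2/p-1}\|f\|_p\|g\|_p,\qquad f,g\in\ell^p(\Z).
\]
The integral is the Fourier transform of the image of $f\bar g\,dm$ under $F:\T\to\C^d$. So this image measure has a density $\omega_{f,g}$, and
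\begin{equation}\label{C2}
\|\omega_{f,g}\|_{C^2(\C^d)}\leq C\|f\|_p\|g\|_p .
\end{equation}
For each $x\in\C^d$, the form $(f,g)\mapsto\omega_{f,g}(x)$ is positive semidefinite. Also
\begin{equation}\label{rules}
\omega_{zf,zg}=\omega_{f,g},\qquad\omega_{F_if,g}(x)=x_i\,\omega_{f,g}(x).
\end{equation}

Next we normalize $F$. Take $n$ with $n^{-1/p'}<\epsilon/4$. With positive probability, $F_1$ is within $\epsilon/4$ of $\frac1n\sum_{k=1}^nz^{4^k}$ in $\ell^1_A$. Fix such a realization that also satisfies \eqref{decay}. Then $\|F_1\|_p<\epsilon/2$ and $|F_1(1)-1|<\epsilon/4$. Since $F(1)$ lies in the support of $\omega_{1,1}$, there is an $x$ within $\epsilon/4$ of $F(1)$ with $\omega_{1,1}(x)>0$. Replace $F$ by $x-F(z^L)$, where $L>1/m(I)$ is an integer. This preserves \eqref{decay}. For the new $F$ we have $\|F_1-1\|_p<\epsilon$ and $\omega_{1,1}(0)>0$. Divide all the densities by this last number.

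By Herglotz's theorem there is a probability measure $\mu$ with $\omega_{f,g}(0)=\int f\bar g\,d\mu$ for trigonometric polynomials $f,g$. So (b) follows from \eqref{C2}. By \eqref{rules}, $\int|F_i|^2d\mu=0$. Since $F$ is a function of $z^L$, the measure $\mu$ is invariant under rotation through $2\pi/L$, and hence $\mu(I)>0$. This proves (a).

Now suppose that $\tau f=0$. The nonnegative function $\omega_{f,f}$ vanishes at the origin, so $\omega_{f,f}(x)\leq C|x|^2\|f\|_p^2$ by \eqref{C2}. By the Cauchy--Schwarz inequality,
\[
|\omega_{f,g}(x)|\leq C|x|\,\|f\|_p\,\omega_{g,g}(x)^{1/2}.
\]
Letting $x\to0$, we see that the Wirtinger derivatives satisfy
\[
\Big|\frac{\partial\omega_{f,g}}{\partial x_i}(0)\Big|\leq C\|f\|_p\|\tau g\|_{L^2(\mu)}.
\]
Since $\tau$ has dense range, there is a unique $D_if\in L^2(\mu)$ such that this derivative equals $\int D_if\,\overline{\tau g}\,d\mu$ for all $g$. The operator $D=(D_1,\dots,D_d)$ is bounded, and the identities in (c) follow from \eqref{rules}.
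\end{proof}

The condition $\tau f=0$ can be imposed through zeros inside the disk, at almost no cost to the functions that already satisfy it.

\begin{Lemma}\label{sample}
Let $\mu$ and $\tau$ be as in Lemma \ref{trace}, and let $\epsilon>0$. Let $\mathscr{G}$ be a finite set of functions in $\ell^1_A$ that vanish on the support of $\mu$. There are a finite set $V\subseteq\D$ and a nonzero $\Phi\in\ell^1_A$ vanishing on $V$, such that $\|G\Phi-G\|_p<\epsilon$ for $G\in\mathscr{G}$, and
\[
\Big|\int\tau f\,d\mu\Big|\leq\epsilon\|f\|_p\qquad\text{for all }f\in\M_V .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{trace}(b) and duality, the moments $\mu_j=\int\zeta^jd\mu$ belong to $\ell^{p'}$. Let $r=e^{-1/N}$ and $n=\lceil KN^{2/p'}\rceil$. By \eqref{powersum}, there are $\zeta_1,\dots,\zeta_n$ in the support of $\mu$ whose power sums $s_j=\frac1n\sum_i\zeta_i^{\,j}$ satisfy
\[
\sum_{j\geq0}r^{jp'}|s_j-\mu_j|^{p'}\leq CNn^{-p'/2}\leq CK^{-p'/2}.
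\]
Fix $K$ large. Then, for all large $N$, the sequence $(\mu_j-r^js_j)_{j\geq0}$ has $\ell^{p'}$ norm less than $\epsilon$. By H\"older's inequality, $V=\{r\zeta_1,\dots,r\zeta_n\}$ has the last property in the statement.

Let $B$ be the Blaschke product with zeros $r^2\zeta_i$ and $B(0)>0$, and put $\Phi(z)=B(rz)$. We have
\[
\|B-1\|_2^2=2(1-r^{2n})\leq4n/N,
\]
and $n/N\to0$. On $\T$, outside any fixed neighborhood of the support of $\mu$, each factor of $B$ is $1+O(1/N)$, so $|B-1|^2=O(n^2/N^2)$ there. Each $G\in\mathscr{G}$ is continuous and vanishes on the support. It follows that $\|G(B-1)\|_2^2=o(n/N)$. Since $N^{1/p-1/2}(n/N)^{1/2}$ is bounded, \eqref{dilate} gives
\[
\|\Phi-1\|_p=O(1),\qquad\|G(rz)(\Phi-1)\|_p=o(1).
\]
Finally, $\|G(z)-G(rz)\|_1\to0$, and so $\|G\Phi-G\|_p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We work in stages $d=1,2,\dots$, keeping a finite list of functions in $\ell^1_A$. Initially it has one member, $G_0=1$.

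At stage $d$, choose an arc $I$ on which the current $G_0$ has no zeros. Lemma \ref{trace} provides $F_1,\dots,F_d$, a measure $\mu_d$, and operators $\tau_d$ and $D^{(d)}$. Add the functions
\[
G_{d,i}=G_0F_i,\qquad1\leq i\leq d,
\]
to the list. Then multiply all the older members, including $G_0$, by $F_1$. Every member now vanishes on the supports of $\mu_1,\dots,\mu_d$. At this moment
\begin{equation}\label{det}
\det\big(D^{(d)}G_{d,1},\dots,D^{(d)}G_{d,d}\big)\neq0
\end{equation}
on a set of positive $\mu_d$ measure, since the determinant is the $d$th power of the former $G_0$. Convergence in $L^2(\mu_d)$ implies convergence in measure. So there is a $\delta_d>0$ such that this property persists when the $G_{d,i}$ are moved by at most $\delta_d$ within $\ker\tau_d$. To finish the stage, apply Lemma \ref{sample} in turn to $\mu_1,\dots,\mu_d$, with $\epsilon\leq1/d$ and with $\mathscr{G}$ the current list. Each time, multiply the whole list by $\Phi$.

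Each multiplication changes the members of the list by as little as we please in $\ell^p_A$, and leaves $G_0$ nonzero. We arrange that the changes made to $G_{d,i}$ after its creation add up to less than $\delta_d$. Then each $G_{d,i}$ converges, and the limits satisfy \eqref{det} on a set of positive measure. They belong to $\M_W$, where $W$ is the union of all the sets $V$.

Fix $d$. If $f\in\M_W$, then Lemma \ref{sample}, applied to $z^jf$, gives $\int\zeta^j\tau_df\,d\mu_d=0$ for all $j\geq0$. The support of $\mu_d$ is a proper closed subset of $\T$, so the polynomials are dense in $L^2(\mu_d)$ by Runge's theorem. Thus $\M_W\subseteq\ker\tau_d$.

Suppose that $\M_W=[f_1,\dots,f_k]$, and take $d=k+1$. The operator $D^{(d)}$ is bounded and commutes with multiplication by polynomials. Hence, for each $f\in\M_W$, the vector $D^{(d)}f(\zeta)$ lies in the span of $D^{(d)}f_1(\zeta),\dots,D^{(d)}f_k(\zeta)$ for $\mu_d$-almost every $\zeta$. This contradicts \eqref{det}.
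\end{proof}

Theorems \ref{thmA}(a) and \ref{thmB} give $\nu_p=2$ for $p>2$, and Theorem \ref{thmC} gives $\nu_p=\infty$ for $1<p<2$. Both lower bounds come from zero-based subspaces, so the proof of Theorem \ref{MAIN} is complete.

\section{Further directions}

Three questions about the range $p>2$ are not answered here.
\begin{enumerate}
\item We have shown that the bound $d+1$ in Theorem \ref{thmA} is sharp when $d=1$. Is it sharp for every $d$?
\item Suppose that a subspace of index one contains a function with no extra zeros. Must it be singly generated? The function in Theorem \ref{thmA}(b) comes from a category argument, which gives no control of its zeros.
\item Can $W$ in Theorem \ref{thmB} be chosen so that the extra zeros always violate the Blaschke condition? This is impossible for $p<2$, where $\ell^p_A\subseteq H^2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} E.~Abakumov and A.~Borichev. Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces. \emph{J. Funct. Anal.}, 188:1--26, 2002.

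\bibitem{ACP} E.~Abakumov, I.~Chalendar, and A.~Poltoratski. Zero sets in spaces of analytic functions with $p$-summable Taylor coefficients. arXiv:2611.02159, 2026.

\bibitem{ARS} A.~Aleman, S.~Richter, and C.~Sundberg. Beurling's theorem for the Bergman space. \emph{Acta Math.}, 177:275--310, 1996.

\bibitem{At1} A.~Atzmon. Non-finitely generated closed ideals in group algebras. \emph{J. Funct. Anal.}, 11:231--249, 1972.

\bibitem{At2} A.~Atzmon. Translation invariant subspaces of $L^p(G)$. \emph{Studia Math.}, 48:245--250, 1973.

\bibitem{Beu} A.~Beurling. On two problems concerning linear transformations in Hilbert space. \emph{Acta Math.}, 81:239--255, 1948.

\bibitem{CD} R.~Cheng and J.~G. Dragas. On the failure of canonical factorization in $\ell^p_A$. \emph{J. Math. Anal. Appl.}, 479:1939--1955, 2019.

\bibitem{CMR1} R.~Cheng, J.~Mashreghi, and W.~T. Ross. Inner functions and zero sets for $\ell^p_A$. \emph{Trans. Amer. Math. Soc.}, 372:2045--2072, 2019.

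\bibitem{CMR} R.~Cheng, J.~Mashreghi, and W.~T. Ross. \emph{Function Theory and $\ell^p$ Spaces}. University Lecture Series 75. American Mathematical Society, 2020.

\bibitem{CRS} R.~Cheng, W.~T. Ross, and D.~Seco. Zeros of optimal polynomial approximants in $\ell^p_A$. arXiv:2104.08014, 2021.

\bibitem{GMP} E.~Gluskin, M.~Meyer, and A.~Pajor. Zeros of analytic functions and norms of inverse matrices. \emph{Israel J. Math.}, 87:225--242, 1994.

\bibitem{Her} D.~A. Herrero. On multicyclic operators. \emph{Integral Equations Operator Theory}, 1:57--102, 1978.

\bibitem{Hor} C.~Horowitz. Zeros of functions in the Bergman spaces. \emph{Duke Math. J.}, 41:693--710, 1974.

\bibitem{Jan} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Kah} J.-P. Kahane. \emph{Some Random Series of Functions}. Second edition. Cambridge University Press, 1985.

\bibitem{Mal} P.~Malliavin. Impossibilit\'e de la synth\`ese spectrale sur les groupes ab\'eliens non compacts. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 2, 1959.

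\bibitem{Ric} S.~Richter. Invariant subspaces of the Dirichlet shift. \emph{J. Reine Angew. Math.}, 386:205--220, 1988.

\bibitem{Shi} N.~A. Shirokov. \emph{Analytic Functions Smooth up to the Boundary}. Lecture Notes in Mathematics 1312. Springer, 1988.

\bibitem{SF} B.~Sz.-Nagy and C.~Foias. \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.

\bibitem{Tom} P.~A. Tomas. A restriction theorem for the Fourier transform. \emph{Bull. Amer. Math. Soc.}, 81:477--478, 1975.

\end{thebibliography}

\end{document}
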